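\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\bR{{\mathbb R}}
\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\tn{{\tilde\nu}}
\newcommand\rmd{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}

\title[Limits of attractive Schr\"odinger operators]{Resolvent limits of attractive Schr\"odinger operators and $\delta$-interactions on arbitrary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all resolvent limits of uniformly semibounded sequences of Schr\"odinger operators
\[
 H_n=-\Delta-V_n,\qquad V_n\ge0,
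\]
in $\bR^d$, the supports of $V_n$ being uniformly bounded if $d\ge4$. For $d\le3$ the limits are self-adjoint and are parametrized by positive measures, and we give a necessary and sufficient condition for norm resolvent convergence. For $d=4$ the limiting interactions are local but may depend on the energy. For $d\ge5$ they couple the particle to a hidden medium whose diffusion matrix has trace at most $d-4$.
\end{abstract}
\maketitle

\section{Introduction}

This paper determines what can become, as $n\to\infty$, of a sequence of Schr\"odinger operators
\begin{equation}\label{eq:H}
 H_n=-\Delta-V_n,\qquad 0\le V_n\in L_\infty(\bR^d).
\end{equation}
No scaling law, profile or uniform bound is prescribed for the potentials. We require only that the sequence be \emph{stable}, i.e., that the $H_n$ have a common lower bound. A dilation then reduces matters to the case
\begin{equation}\label{eq:N}
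 H_n\ge-1+\gamma\quad\text{for some $\gamma>0$ and all $n$.}
\end{equation}

Limits of this kind give singular interactions their physical meaning. Albeverio and H{\o}egh-Krohn~\cite{AHK} obtained the point interaction of Berezin and Faddeev~\cite{BF} from scaled potentials with a zero-energy resonance; see also~\cite{AGHH}. On the line, Golovaty and Hryniv~\cite{GH} proved norm resolvent convergence for the potentials $\eps^{-2}V(x/\eps)$ with any real $V$ of the Faddeev--Marchenko class. Their limit is read off from a single solution, the half-bound state, and not from the distributional limit of the potentials. Potentials squeezed to a hypersurface are treated in~\cite{BEHL}, and large systems of point interactions in~\cite{FHT,BFT,CCF}. On the line, weak convergence of the potentials as finite measures suffices for norm resolvent convergence~\cite{BFT}. In higher dimensions this fails, and the convergence theorems known to us for interactions on sets of zero capacity fix the geometry and the scaling beforehand.

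Interactions on irregular null sets were constructed by Albeverio, Fenstad, H{\o}egh-Krohn, Karwowski and Lindstr{\o}m~\cite{AFHKL} and, for Brownian paths, by Cheremshantsev~\cite{Ch}. The coupling constant there is renormalized point by point by the potential of a reference measure. The form~\eqref{eq:Gamma} below rests on the same idea.

For repulsive potentials the general problem has long been solved. Dal Maso and Mosco~\cite{DM} showed that the limits are the operators $-\Delta+\mu$ with capacitary measures $\mu$, and convergence can be tested on the solution with right-hand side~$1$~\cite{DG}. Our goal is the corresponding theory for attractive potentials. It has to include interactions on sets of zero capacity, and its form turns out to depend on the dimension.

Let $G_\la$ be the kernel of $(-\Delta+\la)^{-1}$, and put $G=G_1$. For a positive measure $\nu$ and $\la\ge1$ set
\begin{equation}\label{eq:Gamma}
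\begin{gathered}
 E^\la_\nu[w]=\frac12\iint G_\la(x-x')|w(x)-w(x')|^2\rmd\nu(x)\rmd\nu(x'),\\
 \Gamma^\la_\nu[w]=E^\la_\nu[w]+\int w^2\bigl(1+(G-G_\la)*\nu\bigr)\rmd\nu,
\end{gathered}
\end{equation}
with $\infty\cdot0=0$. The superscript is dropped when $\la=1$. Let $\mathcal M$ be the set of positive measures with $\|\nu\|:=\sup_x\nu(B(x,1))<\infty$.

If $d\le3$ and $\nu\in\mathcal M$, then $\Gamma_\nu\ge1$, taken on its maximal domain, is a closed densely defined form in $L_2(\nu)$. The map $\tau f=G*f$ is bounded from $L_2(\bR^d)$ to $L_2(\nu)$. Hence
\begin{equation}\label{eq:Hnu}
 (H_\nu+1)^{-1}=(-\Delta+1)^{-1}+\tau^*\Gamma_\nu^{-1}\tau
\end{equation}
defines a self-adjoint operator $H_\nu$. Finally, we call
\[
 \nu_n=V_nh_n\rmd x,\qquad h_n=(H_n+1)^{-1}1,
\]
the \emph{charge} of $V_n$. In the physical dimensions this measure decides everything.

\begin{thm}\label{thm:3}
Let $d\le3$ and let \eqref{eq:H} and \eqref{eq:N} hold.
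\begin{itemize}
\item[(i)] The charges $\nu_n$ are bounded in $\mathcal M$. The $H_n$ converge in the strong resolvent sense if and only if the $\nu_n$ converge vaguely to some $\nu$, and the limit is then $H_\nu$. In particular, a subsequence always converges.
\item[(ii)] The convergence holds in the norm resolvent sense if and only if $\varphi*(\nu_n-\nu)\to0$ uniformly for every $\varphi\in C_0^\infty(\bR^d)$. If the $V_n$ are supported in a fixed ball, vague convergence implies that the resolvent differences tend to zero in the trace norm.
\item[(iii)] The map $\nu\mapsto H_\nu$ is injective on $\mathcal M$. Every $H_\nu$ is the norm resolvent limit of a sequence \eqref{eq:H}, \eqref{eq:N} with smooth potentials supported within distance $1/n$ of $\supp\nu$.
\end{itemize}
\end{thm}

Thus the interactions produced by such potentials shrinking to a compact set $\Sigma$ correspond one-to-one to the finite positive measures on $\Sigma$, however small or irregular $\Sigma$ is. For $\Sigma=\{0\}$ they are the usual point interactions, and norm resolvent convergence is equivalent to convergence of the numbers $\int V_nh_n\rmd x$.

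For $d\ge4$ a weak limit $R(\la)$ of $(H_n+\la)^{-1}$ need not be a resolvent. We describe it by its quadratic form on real $f\in C_0^\infty(\bR^d)$, using the notation
\[
 z=\la-1,\qquad L_\nu[w]=2\int w\,(G_\la*f)\rmd\nu-\Gamma_\nu^\la[w].
\]

\begin{thm}\label{thm:4}
Let $d=4$, let \eqref{eq:H} and \eqref{eq:N} hold, and let the $V_n$ be supported in a closed ball $B$. Then along a subsequence $(H_n+\la)^{-1}\to R(\la)$ weakly for all $\la>1$, where
\begin{equation}\label{eq:R4}
 \langle R(\la)f,f\rangle=\langle G_\la*f,f\rangle
 +\sup_{w\in\mathrm{Lip}}\Bigl\{L_\nu[w]-\int\frac{zs}{z+s}\,w(x)^2\rmd m(x,s)\Bigr\}.
\end{equation}
Here $\nu$ and $m$ are finite positive measures on $B$ and on $B\times(0,\infty]$, and $G*\nu\in L_2$. Conversely, every such pair $(\nu,m)$ arises from a sequence \eqref{eq:H} with $H_n\ge-1$ and uniformly bounded supports.
\end{thm}

In higher dimensions internal variables are needed. Let $Z=B\times[-1,1]^{\mathbb N}$, with points $\zeta=(x,y_1,y_2,\dots)$. For a measure $\tn$ on $Z$, define $\Gamma^\la_\tn$ and $L_\tn$ as above, with the kernels depending on the $x$-components only. A \emph{reservoir} consists of finite positive measures $\tn$, $m$ on $Z$ and a nonnegative definite matrix $M$ of finite measures on $Z$, indexed by the coordinates. We require that $E_\tn[y_j]<\infty$ for all $j$, that the $x$-marginal $\nu$ of $\tn$ satisfy $G*\nu\in L_2$, and that the $xx$-block of $M$ have the form
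\begin{equation}\label{eq:A}
 M_{xx}=A\,m,\qquad 0\le A(\zeta)\le I,\qquad \tr A(\zeta)\le d-4 .
\end{equation}

\begin{thm}\label{thm:5}
Let $d\ge5$. Both assertions of Theorem~\ref{thm:4} hold with the pairs $(\nu,m)$ replaced by reservoirs and with \eqref{eq:R4} replaced by
\begin{multline}\label{eq:R5}
 \langle R(\la)f,f\rangle=\langle G_\la*f,f\rangle\\
 +\sup_W\Bigl\{L_\tn[W]-\int\nabla W\cdot\rmd M\,\nabla W-z\int W^2\rmd m\Bigr\},
\end{multline}
where $W$ runs over the smooth functions of finitely many coordinates.
\end{thm}

Up to a dilation, these two theorems list all limits of stable sequences with uniformly bounded supports. We do not claim that the representing data are unique.

The additional terms show that Theorem~\ref{thm:3} fails for $d\ge4$. Let $\nu$ have a bounded density, and put $h=1+G*\nu$ and $V=\nu/h$. For $d=4$, the choice $m=th\nu\otimes\delta_\infty$ replaces $V$ by the energy-dependent potential $V/(1+tz)$. For $d\ge5$, a regular reservoir without internal variables gives the system
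\begin{equation}\label{eq:sys}
 (-\Delta+\la)u=f+\nu W,\qquad -\operatorname{div}(mA\nabla W)+(h\nu+zm)W=\nu u,
\end{equation}
whose effective potential is nonlocal. The number $d-4$ in \eqref{eq:A} cannot be increased; see Remark~\ref{rem:sharp}.

Memory and nonlocal effects are familiar from the homogenization of high-contrast media~\cite{MK}. The idea of building nonlocal terms from thin wires is taken from there and from the closure theorem of Camar-Eddine and Seppecher~\cite{CS}. We also note that sign-changing potentials, such as the $\delta'$-like ones of~\cite{GH}, are outside the scope of our theorems.

The proofs use the charge as the independent variable. Every positive measure of bounded density is a charge, so the problem becomes one about the dependence of $\Gamma_\nu^\la$ on $\nu$. For a Lipschitz function the integrand of $E_\nu$ is $O(|x-x'|^2G(x-x'))$. This bound vanishes on the diagonal if $d\le3$, stays bounded if $d=4$, and is singular if $d\ge5$, which accounts for the three cases.

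Section~\ref{sec:pre} derives the resolvent formula and the properties of the forms $\Gamma_\nu^\la$. Theorem~\ref{thm:3} is proved in Section~\ref{sec:3}. Sections~\ref{sec:4} and~\ref{sec:5} treat $d=4$ and $d\ge5$; each first identifies the limit and then constructs the potentials.

\smallskip\noindent\emph{Notations.} All functions are real. We write $Dw=w(x)-w(x')$, $|\nu|$ for total mass, $\fint$ for a mean value, and $\theta_\eps$ for a smooth radial mollifier supported in a ball of radius $\eps$. We put $F=G*G$ and $F_\la=G-G_\la=z\,G*G_\la$, so that $0\le F_\la\le zF$. The relation $a\lesssim b$ means $a\le Cb$.

\section{Charges and their quadratic forms}\label{sec:pre}

\subsection{The resolvent formula}

\begin{lem}\label{lem:charge}
\textup{(i)} Let $0\le V\in L_\infty$ and $H=-\Delta-V\ge-1+\gamma$. Then $R=(H+1)^{-1}$ satisfies
\begin{equation}\label{eq:CT}
 \|1_QR\,1_{Q'}\|\le2\gamma^{-1}e^{-\sqrt{\gamma/2}\,\dist(Q,Q')}.
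\end{equation}
The function $h=R1$ is bounded and equals $1+G*\nu$, where $\nu=Vh\rmd x$. Both $\|\nu\|$ and the $L_2$-norms of $h$ on unit balls are bounded in terms of $\gamma$ and $d$.

\textup{(ii)} Every $\nu\ge0$ of bounded density is the charge of $V=\nu/h$, $h=1+G*\nu$, and then $H\ge-1+1/\sup h$.

\textup{(iii)} For $\la\ge1$ and $f\in L_2$,
\begin{equation}\label{eq:krein}
 \langle(H+\la)^{-1}f,f\rangle=\langle G_\la*f,f\rangle+\max_wL_\nu[w].
\end{equation}
\end{lem}

\begin{proof}
For bounded $\rho$ with $|\nabla\rho|^2\le\gamma/2$ one has $\langle(H+1)u,e^{2\rho}u\rangle\ge\frac\gamma2\|e^\rho u\|_2^2$, which gives \eqref{eq:CT}. Summation over unit cubes defines $R1$ and bounds it locally in $L_2$. It is bounded by elliptic regularity. The resolvent identity gives $h=1+G*\nu$, and hence $h\gtrsim\nu(B(x,1))$ on $B(x,1)$.

In (ii) we have $(H+1)h=1$, so that $\langle(H+1)hw,hw\rangle=\int(h^2|\nabla w|^2+hw^2)\rmd x$. This gives the lower bound, and \eqref{eq:CT} gives $h=R1$.

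Finally, write $(H+\la)^{-1}f=hw$. Then $hw-G_\la*(w\nu)=G_\la*f$. This is the Euler equation of $L_\nu$, because
\begin{equation}\label{eq:two}
 \Gamma^\la_\nu[w]=\int hw^2\rmd\nu-\langle w\nu,G_\la*w\nu\rangle
 =\Gamma_\nu[w]+\langle w\nu,F_\la*w\nu\rangle .
\end{equation}
Pairing the equation with $f$ yields \eqref{eq:krein}.
\end{proof}

The first and last members of \eqref{eq:two} also agree for bounded $w$ and any finite $\nu$ with $G*\nu\in L_2$.

\begin{rem}\label{rem:red}
Truncating $w$ at $\pm\sup|G_\la*f|$ does not decrease $L_\nu$. The same holds for all the functionals below, with a smooth truncation at a slightly higher level where smoothness is required. So every supremum may be taken over functions bounded by a fixed constant. Since $|F_\la-F_{\la'}|\le|\la-\la'|F$, the suprema in \eqref{eq:R4} and \eqref{eq:R5} are continuous in $\la$ and, in the uniform norm, in $f$. It therefore suffices to verify these formulae for countably many pairs $(f,\la)$.

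By Lemma~\ref{lem:charge} and a diagonal argument, the converse assertions reduce to the following task. Given finitely many pairs $(f,\la)$, approximate the corresponding suprema by $\max L_{\nu'}$ for a single $\nu'$ of bounded density, supported in a fixed ball.
\end{rem}

\subsection{Measures with several sheets}
By a \emph{sheeted measure} we mean a Radon measure $\tn\ge0$ on a locally compact separable metric space $Z$ with a continuous position map $x\colon Z\to\bR^d$. The forms \eqref{eq:Gamma} make sense for it. If its projection $\nu$ to $\bR^d$ has bounded density, then \eqref{eq:two} and Jensen's inequality give
\begin{equation}\label{eq:proj}
 \max L_\tn=\max L_\nu .
\end{equation}
So when $\nu$ is a sum of overlapping pieces, a trial function may be prescribed on each piece separately.

\begin{lem}\label{lem:lsc}
Let $\tn_n\to\tn$ vaguely and let $\int w_n^2\rmd\tn_n$ be bounded. Every vague limit point of $w_n\tn_n$ has the form $w\tn$ with $w\in L_2(\tn)$. Under this convergence the quantities
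\[
 \int k\,w^2\rmd\tn,\qquad\iint k\,|Dw|^2\rmd\tn\rmd\tn,\qquad\iint k\,w(\zeta)^2\rmd\tn\rmd\tn
\]
are lower semicontinuous for all lower semicontinuous $k\ge0$. In particular, so is $\Gamma^\la_\tn[w]$.
\end{lem}

\begin{proof}
By monotone convergence we may take $k$ continuous with compact support. All the claims then follow from
$\int k\varphi^2\rmd\mu=\sup_{\chi}\int k(2\chi\varphi-\chi^2)\rmd\mu$,
with $\chi$ continuous, applied to $\mu=\tn_n$ and $\mu=\tn_n\otimes\tn_n$.
\end{proof}

\begin{lem}\label{lem:sample}
Let $d\ge3$, let $Z$ be compact, and let the projection of $\tn$ have bounded density. Take independent points $\zeta_a$ with law $\tn/|\tn|$. For $a\le N$ let $\nu_a$ be a measure of mass $q=|\tn|/N$, radial about $p_a=x(\zeta_a)$, and assume that the radii of the supports tend to zero uniformly as $N\to\infty$.

Almost surely, the sheeted measures $\sum_a\delta_{\zeta_a}\otimes\nu_a$ on $Z\times\bR^d$ converge to $\tn$, placed on the graph of $x$. For $U\in C(Z)$, their forms $\Gamma^\la[U]$, with the terms $a=b$ omitted from the double integrals, converge to $\Gamma^\la_\tn[U]$.
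\end{lem}

\begin{proof}
The first claim is the law of large numbers. It takes care of the pairs at distance greater than $\rho$. By superharmonicity of the Newton kernel, the other pairs with $a\ne b$ contribute at most
$Cq^2\sum_{a\ne b}G(p_a-p_b)1_{|p_a-p_b|\le2\rho}$.
By the strong law for $U$-statistics with integrable kernel~\cite{Ho}, this has a limit of order $\rho^2$.
\end{proof}

\subsection{Density of Lipschitz functions}
The next lemma needs no regularity or doubling property of $\nu$. For $\nu\ne0$ and $0<r\le1/4$ put
\begin{equation}\label{eq:avg}
 w^r(x)=\int w(x')\,p(x,\rmd x'),\qquad p(x,\rmd x')=\frac{e^{-|x-x'|/r}}{P(x)}\rmd\nu(x'),
\end{equation}
where $P(x)$ normalizes $p(x,\cdot)$ to mass one.

\begin{lem}\label{lem:core}
Let $d\le4$ and $\nu\in\mathcal M$. If $w$ is bounded and $\Gamma_\nu[w]<\infty$, then $w^r$ is Lipschitz and $w^r\to w$ weakly in the form domain as $r\to0$. The compactly supported Lipschitz functions form a core of $\Gamma_\nu$.
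\end{lem}

\begin{proof}
On a cube $Q$ of diameter $r$ we have $P\ge\nu(Q)/e$. Summing over such cubes gives
\begin{equation}\label{eq:schur}
 \sup_{x'}\int e^{-|x-x'|/2r}\,\frac{\rmd\nu(x)}{P(x)}\le C .
\end{equation}
By Jensen's inequality the maps $w\mapsto w^r$ are therefore uniformly bounded in $L_2(\nu)$, and
\[
 \int|w^r-w|^2\rmd\nu\le C\int\sup_x\bigl(|w(x)-w(x')|^2e^{-|x-x'|/2r}\bigr)\rmd\nu(x').
\]
This tends to zero for continuous $w$ of compact support. Hence $w^r\to w$ for all $w\in L_2(\nu)$.

Let $t=|x-y|$. The density of $p(x,\cdot)$ with respect to $p(y,\cdot)$ lies between $e^{-2t/r}$ and $e^{2t/r}$. For $t\le r$ we integrate $w-w^r(y)$ against $p(x,\cdot)-p(y,\cdot)$, and for $t>r$ we use Jensen's inequality. In both cases
\[
 |w^r(x)-w^r(y)|^2\le C\min(1,t^2/r^2)\iint|w(x')-w(y')|^2p(x,\rmd x')\,p(y,\rmd y').
\]
The explicit formulae for $G$ show that, for $d\le4$, the function $t^2e^tG(t)$ is nondecreasing. Put $a=\max(t,r)$ and $b=|x-x'|+|y-y'|$. Then
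\[
 G(t)\min(1,t^2/r^2)\le eG(a)\le e(1+b/r)^2e^bG(a+b)\le Ce^{b/2r}G(x'-y').
\]
Integrating in $x$ and $y$ by means of \eqref{eq:schur}, we get $E_\nu[w^r]\le CE_\nu[w]$. This proves the weak convergence.

Bounded functions are dense in the form domain by truncation. Convex combinations of the $w^r$ converge to $w$ strongly. Finally, $\sup_x\int|x-x'|^2G(x-x')\rmd\nu(x')<\infty$, so slowly varying cut-offs produce compact supports.
\end{proof}

\section{Convergence in dimensions at most three}\label{sec:3}

Let $d\le3$ and $R_\nu=(H_\nu+1)^{-1}$. By the Sobolev embedding on unit cubes, restriction maps $W_2^{7/4}(\bR^d)$ to $L_2(\nu)$ with norm at most $C\|\nu\|^{1/2}$. Consequently
\begin{equation}\label{eq:smooth}
 \|\tau^*\Gamma_\nu^{-1}\tau\|_{L_2\to W_2^{1/4}}\le C\|\nu\| .
\end{equation}
If $\nu$ is the charge of a potential $V$, then $H_\nu=-\Delta-V$ by \eqref{eq:krein}.

\begin{prop}\label{pro:cont}
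Let $\nu_n\to\nu$ vaguely, with $\|\nu_n\|$ bounded. Then
$\|1_B(R_{\nu_n}-R_\nu)1_B\|\to0$ for every ball $B$.
\end{prop}

\begin{proof}
Take $\la=1$ and $f\in C_0^\infty$. If $w$ is Lipschitz with compact support, then $G(x-x')|Dw|^2$ is continuous on $\bR^{2d}$ and decays exponentially. Thus $L_{\nu_n}[w]\to L_\nu[w]$, and Lemma~\ref{lem:core} gives $\liminf\max L_{\nu_n}\ge\max L_\nu$. Lemma~\ref{lem:lsc}, applied to the maximizers, gives the opposite inequality for the upper limit. Hence $R_{\nu_n}\to R_\nu$ weakly.

By \eqref{eq:smooth}, the self-adjoint operators $K_n=1_B(R_{\nu_n}-R_\nu)1_B$ map the unit ball into one compact set. So they tend to zero strongly, hence uniformly on that set, and $\|K_n\|^2=\|K_n^2\|\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Let $\nu\in\mathcal M$. The measure $\nu*\theta_\eps$ is the charge of a smooth potential supported within distance $\eps$ of $\supp\nu$. By \eqref{eq:smooth}, the corresponding operators satisfy \eqref{eq:N} with $\gamma$ depending only on $\|\nu\|$. Proposition~\ref{pro:cont} transfers \eqref{eq:CT} to $R_\nu$, and then also the identity
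\begin{equation}\label{eq:land}
 R_\nu1=1+G*\nu .
\end{equation}
Thus $H_\nu$ determines $\nu$.

Together with \eqref{eq:CT}, Proposition~\ref{pro:cont} shows that vague convergence of measures bounded in $\mathcal M$ implies strong resolvent convergence. The charges $\nu_n$ are bounded by Lemma~\ref{lem:charge}, hence vaguely precompact. If the $H_n$ converge, injectivity shows that the $\nu_n$ have only one limit point. This proves (i).

If the resolvents converge in norm, then \eqref{eq:CT} and \eqref{eq:land} show that $G*(\nu_n-\nu)\to0$ in $L_2$, uniformly on unit balls. Convolving with $(1-\Delta)\varphi$ gives the condition in (ii).

Assume conversely that this condition holds but the resolvents do not converge in norm. By \eqref{eq:CT} there are translates $B_n=B+x_n$ of one ball such that $\|1_{B_n}(R_{\nu_n}-R_\nu)1_{B_n}\|\ge c>0$ along a subsequence. Along a further subsequence, the translates of $\nu_n$ and of $\nu$ by $-x_n$ have a common vague limit. This contradicts Proposition~\ref{pro:cont}. The measures $\nu*\theta_{1/n}$ satisfy the condition, and (iii) follows.

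Finally, let the supports lie in a closed ball $B$. The operator $\Gamma_{\nu_n}^{-1}$ preserves positivity and constants. Its bilinear form is therefore given by a positive measure $T_n$ on $B\times B$ of mass $|\nu_n|$. Since the functions $G*f$, $f\in C_0^\infty$, include all of $C_0^\infty$, the $T_n$ converge weakly to the measure associated with $\nu$. Now
\[
 R_{\nu_n}-(-\Delta+1)^{-1}=\iint G(\cdot-x)\otimes G(\cdot-x')\rmd T_n(x,x').
\]
As $G\in L_2$, the integrand is continuous in the trace norm, so the integrals converge in that norm.
\end{proof}

\section{Energy-dependent limits in dimension four}\label{sec:4}

For $d=4$ the kernel $F$ has a logarithmic singularity, while $F_\la-zF$ is continuous.

\subsection{The form of the limit}
Assume the hypotheses of Theorem~\ref{thm:4}. By Lemma~\ref{lem:charge}, $|\nu_n|$ and $\|G*\nu_n\|_2$ are bounded. Pass to a subsequence along which $\nu_n\to\nu$ and the resolvents converge weakly. Then $G*\nu\in L_2$, so $\nu$ has no atoms. Write $\Gamma_n=\Gamma_{\nu_n}$, and let $\Lim$ be the limit along a free ultrafilter.

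Let $\mathcal X$ be the space of sequences $(w_n)$ with bounded $\Gamma_n^\la[w_n]$. It does not depend on $\la>1$. Modulo null vectors it is a Hilbert space, the ultraproduct, with squared norm $\Lim\Gamma_n^\la[w_n]$. The relation $\Lim w_n\nu_n=w\nu$ defines a bounded map $\mathcal X\to L_2(\nu)$, whose kernel we call $\mathcal X_0$. Hence the squared quotient norm
\[
 \mathfrak g[w]=\inf\{\Lim\Gamma_n^\la[w_n]:\ \Lim w_n\nu_n=w\nu\}
\]
is a closed form. Moreover,
\begin{equation}\label{eq:g}
 \Lim\max L_{\nu_n}=\max_w\Bigl\{2\int w\,(G_\la*f)\rmd\nu-\mathfrak g[w]\Bigr\},
\end{equation}
and the maximum is attained at the limit of the maximizers, which is bounded.

\begin{lem}\label{lem:local}
There is a finite positive measure $m$ on $B\times(0,\infty]$ such that, for all Lipschitz $\varphi$ and all $\la>1$,
\[
 \mathfrak g[\varphi]=\Gamma^\la_\nu[\varphi]+\int\frac{zs}{z+s}\,\varphi(x)^2\rmd m(x,s).
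\]
\end{lem}

\begin{proof}
The function $G|D\varphi|^2$ is bounded and is continuous off the diagonal, which is $\nu\otimes\nu$-null. So $\Gamma_n[\varphi]\to\Gamma_\nu[\varphi]$. For $k\in\mathcal X_0$, Lemma~\ref{lem:lsc} gives $\Lim\Gamma_n[\varphi+tk_n]\ge\Gamma_\nu[\varphi]$ for all real $t$. Hence $\Lim\Gamma_n(\varphi,k_n)=0$.

Put $\rho_n=(\varphi+k_n)\nu_n-\varphi\nu$. Along the ultrafilter $\rho_n\to0$ weakly, and $G*\rho_n\to0$ weakly in $L_2$. By \eqref{eq:two} and the continuity of $F_\la-zF$, we get $\mathfrak g[\varphi]=\Gamma_\nu^\la[\varphi]+\Psi_z[\varphi]$, where
\[
 \Psi_z[\varphi]=\inf_{k\in\mathcal X_0}\mathfrak b[\varphi,k],\qquad
 \mathfrak b[\varphi,k]=\Lim\bigl(\Gamma_n[k_n]+z\|G*\rho_n\|_2^2\bigr).
\]

Let $\chi$ be Lipschitz. Multiplication by $\chi$ preserves $\mathcal X_0$, because $G|D\chi|^2$ is bounded and $\|G*(\chi\rho)-\chi\,G*\rho\|_2$ is controlled by the total variation of $\rho$. We claim that $(\varphi,k)\mapsto(\chi\varphi,\chi k)$ is symmetric with respect to $\mathfrak b$.

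For the second term of $\mathfrak b$ this holds because the kernel $F\,D\chi$ is continuous. For the first term,
\begin{multline*}
 \Gamma_n(k_n,\chi k_n')-\Gamma_n(\chi k_n,k_n')\\
 =\frac12\iint G\,D\chi\,\bigl(k_n'(x')Dk_n-k_n(x')Dk_n'\bigr)\rmd\nu_n\rmd\nu_n .
\end{multline*}
Split the integral by a continuous cut-off at $|x-x'|\sim r$. The far part tends to zero, since $k_n\nu_n$ and $k_n'\nu_n$ do. By the Cauchy--Schwarz inequality the near part is at most $C\sup_x\nu_n(B(x,2r))^{1/2}$. Its limit vanishes as $r\to0$, since $\nu$ has no atoms. This proves the claim.

Applying the claim also to $(c^2-\chi^2)^{1/2}$, $c>\sup|\chi|$, shows that multiplication by $\chi$ is $\mathfrak b$-bounded. It leaves $\{0\}\times\mathcal X_0$ invariant, so in the $\mathfrak b$-completion it commutes with the projection onto the closure of this subspace. Therefore $\Psi_z[\varphi]=\Psi_z(\varphi^2,1)$.

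Now restrict $k$ to a finite-dimensional subspace and diagonalize the two terms of $\mathfrak b$ simultaneously. The infimum takes the form $\int_{[0,\infty]}zs(z+s)^{-1}\rmd\mu(s)$, with $\mu\ge0$ and $|\mu|\le C\sup\varphi^2$. By compactness $\Psi_z[\varphi]$ has the same form, and $\mu$ is uniquely determined on $(0,\infty]$.

For $\chi>0$ let $\mu_\chi$ be the measure belonging to $\varphi=\sqrt\chi$. By uniqueness, $\mu_\chi$ is additive and homogeneous in $\chi$. We obtain a bounded positive bilinear functional on $C(B)\times C_0((0,\infty])$, and this is given by a measure $m$.
\end{proof}

The maximizer $w$ in \eqref{eq:g} is bounded, and $\Gamma_\nu[w]<\infty$ by Lemma~\ref{lem:lsc}. By Lemmas~\ref{lem:core} and~\ref{lem:local}, $\mathfrak g[w^r]$ stays bounded. Since $\mathfrak g$ is closed, convex combinations of the $w^r$ converge to $w$ in its norm. The maximum in \eqref{eq:g} thus equals the supremum over Lipschitz functions, which proves \eqref{eq:R4}.

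\subsection{Construction of the potentials}

\begin{proof}[End of the proof of Theorem~\ref{thm:4}]
Fix $(\nu,m)$ with $\nu\ne0$ and finitely many pairs $(f_j,\la_j)$. We make several replacements, each changing the suprema $\mathcal C_j$ in \eqref{eq:R4} arbitrarily little.

Cutting $w$ off outside $\supp\nu$ shows that $m$ may be restricted to $x\in\supp\nu$. Discretizing $s$, we may also assume that $m=\sum_lm_l\otimes\delta_{s_l}$ is a finite sum with $0<s_l<\infty$.

\textbf{Step 1: continuous densities.} With $P$ as in \eqref{eq:avg}, put
\[
 \varphi_l^r(x')=\int e^{-|x-x'|/r}\,\frac{\rmd m_l(x)}{P(x)} .
\]
Then $\varphi_l^r\nu\to m_l$ weakly, because $p(x,\cdot)\to\delta_x$ for $x\in\supp\nu$. By Jensen's inequality,
\begin{equation}\label{eq:jen}
 \int(w^r)^2\rmd m_l\le\int w^2\varphi^r_l\rmd\nu .
\end{equation}
Let $\mathcal P$ be the convex hull of the tuples $(\varphi^r_l)_l$, $r\le r_0$. For $\varphi\in\mathcal P$ let $\mathcal C_j(\varphi)$ be the supremum with $m_l$ replaced by $\varphi_l\nu$. Testing with nearly optimal Lipschitz functions gives $\mathcal C_j(\varphi)\ge\mathcal C_j-\eta$ on $\mathcal P$ if $r_0$ is small.

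Write $\sum_j\mathcal C_j(\varphi)=\max_w\mathcal L(w,\varphi)$, where $w=(w_j)$ runs over a weakly compact convex set of tuples bounded in $L_\infty$ and in the form norm. The function $\mathcal L$ is concave and upper semicontinuous in $w$ and affine in $\varphi$. So $\inf_\varphi\max_w\mathcal L=\max_w\inf_\varphi\mathcal L$ by the minimax theorem~\cite{Fan}.

For fixed $w$, take convex combinations of the $w^r$ converging to $w$ in the form norm, and use them as trial functions for $\mathcal C_j$. By \eqref{eq:jen} and convexity, $\inf_\varphi\mathcal L(w,\varphi)\le\sum_j\mathcal C_j$. Hence some $\varphi\in\mathcal P$ makes every $\mathcal C_j(\varphi)$ close to $\mathcal C_j$. The last term of \eqref{eq:R4} has now become
\[
 \int\Phi(x,z)w^2\rmd\nu,\qquad\Phi(x,z)=\sum_l\varphi_l(x)\frac{zs_l}{z+s_l}.
\]

\textbf{Step 2: smoothing.} Keep $\Phi$ and replace $\nu$ by $\nu*\theta_\eps$. The functional converges at each Lipschitz $w$, since $F*\theta_\eps*\theta_\eps\le CF$. By Lemmas~\ref{lem:lsc} and~\ref{lem:core} the suprema converge as well. So we may assume that $\nu$ has bounded density, and then $h=1+G*\nu$ is continuous.

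\textbf{Step 3: small balls.} For each $x$, the rational function $h+\Phi$ of $z$ has nonnegative imaginary part in the upper half-plane, is positive on $[0,\infty]$, and has no zeros in a fixed disc about the origin. Partial fractions give
\[
 \frac{h(x)}{h(x)+\Phi(x,z)}=\int_{[0,T]}\frac{\rmd\pi_x(t)}{1+tz},
\]
with probability measures $\pi_x$ and with $T$ independent of $x$. Put $\rmd\tn=\rmd\pi_x(t)\rmd\nu(x)$. By \eqref{eq:two}, the minimum of
\begin{equation}\label{eq:sheet4}
 \Gamma^\la_\tn[W]+z\int t\,h(x)W^2\rmd\tn
\end{equation}
over all $W$ with $\int W\rmd\pi_x=w(x)$ equals $\Gamma_\nu^\la[w]+\int\Phi w^2\rmd\nu$.

Apply Lemma~\ref{lem:sample} to $\tn$, with $\zeta_a=(p_a,t_a)$. Take $\nu_a$ uniform on the ball $B(p_a,\eps_a)$, where
\[
 qF(\eps_a)=t_ah(p_a)+N^{-1/2}.
\]
The radii tend to zero uniformly. Since $F$ is logarithmic, $F_\la*\nu_a=zt_ah(p_a)+o(1)$ uniformly on this ball. So the terms $a=b$ supply the second summand of \eqref{eq:sheet4}.

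Put $\nu'=\sum_a\nu_a$. Lemma~\ref{lem:sample} and \eqref{eq:proj} bound the lower limit of $\max L_{\nu'}$ from below by the supremum associated with \eqref{eq:sheet4}. Lemma~\ref{lem:lsc}, applied separately to the terms $a=b$ and to the pairs at distance greater than $\rho$, with $\rho\to0$ afterwards, gives the matching upper bound. Remark~\ref{rem:red} completes the proof.
\end{proof}

\section{Nonlocal limits in dimensions at least five}\label{sec:5}

For $d\ge5$ we have $G\sim c|x|^{2-d}$ and $F\sim c|x|^{4-d}/(2(d-4))$ near the origin. Therefore
\begin{equation}\label{eq:asym}
 \tfrac12|x|^2G_\la(x)\sim(d-4)F(x),\qquad F_\la(x)\sim zF(x)\qquad(x\to0).
\end{equation}
For a measure $\tn$ in the variables $\zeta=(x,y)$, define the matrix measure
\[
 N_r(\tn)=\frac12\iint_{|x-x'|<r}G(x-x')\,(\zeta-\zeta')^{\otimes2}\int_0^1\delta_{\zeta'+t(\zeta-\zeta')}\rmd t\rmd\tn\rmd\tn .
\]
The pairs with $|x-x'|<r$ contribute at most $\int\nabla W\cdot\rmd N_r\,\nabla W$ to $E_\tn[W]$, with equality if $W$ is linear.

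\subsection{The form of the limit}

\begin{prop}\label{pro:nec}
Under the hypotheses of Theorem~\ref{thm:5}, the resolvents converge weakly along a subsequence to a limit of the form \eqref{eq:R5}.
\end{prop}

\begin{proof}
Take a countable dense family of pairs $(f_j,\la_j)$ with $f_j\ne0$. Let $y_{n,j}$ be the maximizer of the corresponding $L_{\nu_n}$, divided by $\sup|G_{\la_j}*f_j|$. Let $\tn_n$ be the image of $\nu_n$ under $x\mapsto(x,y_{n,1}(x),y_{n,2}(x),\dots)$. Every coordinate function has bounded energy $E_{\tn_n}$; for the $x_i$ this follows from \eqref{eq:asym} and the bound on $\|G*\nu_n\|_2$.

Pass to a subsequence with $\tn_n\to\tn$. The finiteness conditions for a reservoir hold by lower semicontinuity. Choose $r_n\to0$ so slowly that the double integrals below, restricted to $|x-x'|\ge r_n$, converge to the full integrals for $\tn$. This needs to be arranged only for a countable $C^1$-dense set of functions $W$ and for countably many directions $\xi$. Along a further subsequence,
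\[
 N_{r_n}(\tn_n)\to M,\qquad\bigl((F1_{|x|<r_n})*\nu_n\bigr)\tn_n\to m .
\]

On the pairs with $|x-x'|<r_n$ we have $F\le Cr_n^2G$, so their contribution to $\iint F|DW|^2$ tends to zero. By \eqref{eq:two} and \eqref{eq:asym},
\[
 \limsup\Gamma^\la_{\tn_n}[W]\le\Gamma^\la_\tn[W]+\int\nabla W\cdot\rmd M\,\nabla W+z\int W^2\rmd m .
\]
For linear $W$ the limit exists and equals the right-hand side. The maximizers are fixed multiples of the coordinates $y_j$, so \eqref{eq:R5} follows.

It remains to prove \eqref{eq:A}. For a unit vector $\xi\in\bR^d$,
\begin{multline*}
 \int W^2\,\xi\cdot\rmd M_{xx}\,\xi\\
 =\lim\frac12\iint_{|x-x'|<r_n}G(x-x')\,(\xi\cdot(x-x'))^2\,W(\zeta)W(\zeta')\rmd\tn_n\rmd\tn_n ,
\end{multline*}
since replacing $W^2$ on the segment by $W(\zeta)W(\zeta')$ costs $O(r_n)$. Summing over a basis and using \eqref{eq:asym} gives $\tr M_{xx}=(d-4)m$.

The kernel $F-\frac12(\xi\cdot x)^2G$ has Fourier transform $4(\xi\cdot p)^2(1+p^2)^{-3}\ge0$. Its quadratic form is thus lower semicontinuous on the projections of $W\tn_n$. The distant pairs already converge to the value at the limit, so the near pairs have a nonnegative limit. This says that $\xi\cdot M_{xx}\xi\le m$.
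\end{proof}

\begin{rem}\label{rem:sharp}
The trace condition cannot be avoided by choosing other representing data. Let $\nu$ and $m$ be positive constants on a ball, and let $A>0$ be a constant matrix with $\tr A>d-4$. We show that \eqref{eq:sys} is not a limit of a stable sequence with uniformly bounded supports.

Fix a large $\la$ and write $R(\la)=G_\la+G_\la TG_\la$ and $\sigma=T1=W\nu$. Testing the equation for $W$ with $x_i^2W$, and differentiating the maximum in $\la$, we get
\begin{gather*}
 \sum_iT^{-1}[x_i\sigma]=\int|x|^2\rmd\sigma+\tfrac12\langle\sigma,(|x|^2G_\la)*\sigma\rangle+\tr A\int W^2\rmd m,\\
 -\partial_\la T[1]=\|G_\la*\sigma\|_2^2+\int W^2\rmd m .
\end{gather*}
The same identities hold for $T_n=(V_n^{-1}-G_\la)^{-1}$ and $\sigma_n=T_n1$, with $m=0$. Suppose that $T_n\to T$. The first left-hand side is lower semicontinuous, since $T^{-1}$ is the Legendre transform of $T$. The second converges, by convexity in $\la$. Now \eqref{eq:asym} gives $\tr A\le d-4$, a contradiction.
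\end{rem}

\subsection{Wires}
For a positive measure $J$ on $Z\times Z$ write $J[W]=\int|DW|^2\rmd J$ and $J[x]=\int|x-x'|^2\rmd J$. The following lemma shows that charges can supply such additional links at a controlled cost.

\begin{lem}\label{lem:wire}
Let $Z$ be compact, with positions in a ball $B$. Assume that the projection of $\tn$ has bounded density and that the marginals of $J$ are dominated by a multiple of $\tn$. Given $\eta>0$ and finitely many triples $(f,\la,U)$ with $U\in C(Z)$, there is a measure $\nu'$ of bounded density, supported within distance $1$ of $B$, such that for each triple
\[
 L_\tn[U]-C(J[U]+J[x])-\eta\le\max L_{\nu'}\le\max(L_\tn-J)+\eta .
\]
The constant $C$ depends only on $d$, $B$, $\la$ and $\max|U|$.
\end{lem}

\begin{proof}
\emph{Construction.} Partition $Z$ into finitely many cells $Z_i$ of small diameter. Take $\zeta_a$, $p_a$ and $q$ as in Lemma~\ref{lem:sample}, and let $N_i$ be the number of points in $Z_i$. For $\zeta_a\in Z_i$ and $\zeta_b\in Z_j$ put $c_{ab}=J(Z_i\times Z_j)/N_iN_j$. Then $\sum_b(c_{ab}+c_{ba})=O(q)$. Almost surely, distinct segments $[p_a,p_b]$ meet only at common endpoints. We denote their lengths by $\ell_{ab}$.

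Define $r$ by $r^{d-3}=q$, and let $s>0$ be much smaller than $r^2$ and all $\ell_{ab}^2$. We let $s\to0$ first, then $N\to\infty$, and refine the partition last.

Take the measure of mass $q$ on $B(p_a,r)$ with density proportional to $|x-p_a|^{-(d+3)/2}$, and let $\nu_a$ be its convolution with $\theta_s$. Direct integration shows that $h_a=G_\la*\nu_a$ satisfies
\begin{equation}\label{eq:star}
 h_a^2\gtrsim q\,(s+|x-p_a|)^{1-d}\ \text{ on }B(p_a,r),\qquad\|G*\nu_a\|_2^2\lesssim qr .
\end{equation}

Next let $k=n_s^{-1}\max(s,|x|)^{5-2d}1_{|x|<\sqrt s}$ have integral one. Thus $n_s\asymp s^{5-d}$ for $d\ge6$ and $n_s\asymp\log(1/s)$ for $d=5$. For $a\ne b$ let $\nu_{ab}$ be the length measure on $[p_a,p_b]$, convolved with $\theta_s$ and multiplied by $\kappa=(C_0c_{ab}\ell_{ab}/n_s)^{1/2}$. Its mass tends to zero with $s$.

At distance $\rho$ from the segment, $G*\nu_{ab}\lesssim\kappa(s+\rho)^{3-d}$, and $h_{ab}=G_\la*\nu_{ab}$ obeys the reverse bound for $\rho\le\sqrt s$. For a suitable $C_0$, therefore,
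\begin{equation}\label{eq:tube}
 h_{ab}^2\ge c_{ab}\ell_{ab}^2\int_0^1k\bigl(\cdot-p_a-t(p_b-p_a)\bigr)\rmd t,\qquad
 \|G*\nu_{ab}\|_2^2\lesssim c_{ab}\ell_{ab}^2 .
\end{equation}
Set $\nu^*=\sum\nu_a$ and $\nu'=\nu^*+\sum\nu_{ab}$.

\emph{Lower bound.} By \eqref{eq:proj} we may use the following trial function. It equals $U(\zeta_a)$ on $\nu_a$. On $\nu_{ab}$ it interpolates between $U(\zeta_a)$ and $U(\zeta_b)$, is constant near the ends, and has slope at most $2|U(\zeta_a)-U(\zeta_b)|/\ell_{ab}$.

By \eqref{eq:asym} and \eqref{eq:tube}, the pairs belonging to one segment contribute at most
$C\sum c_{ab}(|U(\zeta_a)-U(\zeta_b)|^2+\ell_{ab}^2)$ in total. In the limit this is $C(J[U]+J[x])$.

The other pairs involving a segment contribute $o(1)$ as $s\to0$. For $E^\la$ this is because $|\nu_{ab}|\to0$, while the trial function takes one value on all the pieces that are singular at a given $p_a$. For $F_\la$ it is because the functions $(G*\nu_{ab})^2$ concentrate, with bounded linear density, on the segments, while $G*\nu^*$ converges in $L_2$.

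The pairs within one $\nu_a$ contribute $O(Nqr)=o(1)$ by \eqref{eq:star}. Lemma~\ref{lem:sample} handles the remaining pairs.

\emph{Upper bound.} Let $\mu$ have bounded density and compact support, and put $v=G_\la*\mu$. For bounded $w$,
\begin{equation}\label{eq:gs}
 E^\la_\mu[w]=\min_W\Bigl\{\int v^2|\nabla W|^2\rmd x+\int v\,|w-W|^2\rmd\mu\Bigr\},
\end{equation}
the minimum being taken over bounded $W$. Indeed, with $\psi=vW$ the braces equal $\int(|\nabla\psi|^2+\la\psi^2)\rmd x+\int(vw^2-2\psi w)\rmd\mu$. This is least at $\psi=G_\la*w\mu$.

Let $w$ maximize $L_{\nu'}$; it is bounded and has bounded energy. Let $W$ be the minimizer in \eqref{eq:gs} for $\mu=\nu'$, and put $W_a=k*W(p_a)$. We have $(G_\la*\nu')^2\ge(G_\la*\nu^*)^2+\sum h_{ab}^2$. Hence \eqref{eq:gs} for $\nu^*$ and \eqref{eq:tube} give
\begin{equation}\label{eq:low}
 E^\la_{\nu'}[w]\ge E^\la_{\nu^*}[w]+\sum c_{ab}|W_a-W_b|^2 .
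\end{equation}
Let $w_a$ be the $\nu_a$-mean of $w$. We claim that
\begin{equation}\label{eq:node}
 \frac qr\,|W_a-w_a|^2\lesssim\int h_a^2|\nabla W|^2\rmd x+\int h_a|w-W|^2\rmd\nu_a+E^\la_{\nu_a}[w].
\end{equation}
First, $W_a$ is an average of the means of $W$ over the balls $B(p_a,t)$, $s\le t\le\sqrt s$. Each of these differs from the mean over $B(p_a,r)$ by at most $\int_s^r\fint_{B(p_a,t)}|\nabla W|\rmd x\rmd t$. By \eqref{eq:star}, this is controlled by the first term. Second, on $B(p_a,r)$ we have $h_a\gtrsim1/r$, and $\nu_a$ has density $\gtrsim qr^{-d}$. So the second term controls the mean of $W-w$ over this ball. Third, $E^\la_{\nu_a}[w]$ is at least $cq^2r^{2-d}=cq/r$ times the $\nu_a$-variance of $w$, which controls the passage to $w_a$.

The right-hand sides of \eqref{eq:node} add up to at most $2E^\la_{\nu'}[w]$. Thus $W_a$ can be replaced by $w_a$ in \eqref{eq:low}, with an error $O(\sqrt r)$. By Jensen's inequality the resulting sum is at least $\sum J(Z_i\times Z_j)|\bar w_i-\bar w_j|^2$, where $\bar w_i$ is the mean of the $w_a$ with $\zeta_a\in Z_i$.

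By Lemma~\ref{lem:lsc}, the upper limit of $\max L_{\nu'}$ is at most $\max_w(L_\tn[w]-J[\Pi w])$, where $\Pi$ averages over the cells. As the partition is refined, $\Pi\to I$ strongly. Since $J$ is a bounded nonnegative form on $L_2(\tn)$, it is weakly lower semicontinuous, and the upper bound follows.
\end{proof}

\subsection{Plates}
The constant $C$ in Lemma~\ref{lem:wire} is harmless only when $J[U]$ and $J[x]$ are small. The main part of $M$ and $m$ will be carried by flat plates of dimension $d-4$, which incur no such loss. The computation is of the type introduced in~\cite{BBM}; for the convexity argument see~\cite{Po}.

Let $I\subset\bR^{d-4}$ be a box and $B^4$ the unit ball of $\bR^4$. Give $(u,v)\in I\times B^4$ the position $(u,\eps v)$, followed by any rigid motion of $\bR^d$. Let $\nu_\eps$ be the multiple of Lebesgue measure on $I\times B^4$ normalized by $\|G*\nu_\eps\|_2^2=\mu$.

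\begin{lem}\label{lem:plate}
As $\eps\to0$ we have $|\nu_\eps|\to0$, and for smooth $w=w(u)$,
\[
 \Gamma^\la_{\nu_\eps}[w]\to\mu\fint_I(|\nabla w|^2+zw^2)\rmd u .
\]
If $w_\eps(u,v)$ are uniformly bounded and their $v$-averages converge weakly to $w$, then $\liminf\Gamma^\la_{\nu_\eps}[w_\eps]$ is at least the same integral.
\end{lem}

\begin{proof}
Along the plate $F\sim c|u-u'|^{-(d-4)}$, so $|\nu_\eps|^2\asymp1/\log(1/\eps)$. The measure $(F_\la*\nu_\eps)\nu_\eps$ tends in variation to $z\mu$ times normalized Lebesgue measure.

By \eqref{eq:asym}, the weight of $|Dw|^2/|u-u'|^2$ in $E^\la_{\nu_\eps}$ is asymptotically a radial approximate identity in $u-u'$ of mass $(d-4)\mu$. The spherical mean of $(e\cdot\nabla w)^2$ is $|\nabla w|^2/(d-4)$. This proves the first claim.

For the second, keep only the pairs with $|u-u'|>\eps\log(1/\eps)$. They carry all but $o(1)$ of the mass, and on them the kernel is independent of $v,v'$ up to a factor $1+o(1)$. By convexity, averaging in $v$, mollifying in $u$ and restricting to a smaller box decrease the energy. The mollified functions converge in $C^2$, so the first computation applies to them. It remains to remove the mollification.
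\end{proof}

\subsection{Construction of the potentials}

\begin{proof}[Proof of Theorem~\ref{thm:5}]
In view of Proposition~\ref{pro:nec}, only the converse remains. Fix a reservoir and finitely many pairs $(f,\la)$. For each pair choose a nearly optimal trial function $U$ in \eqref{eq:R5}. We modify the problem in four steps. Each step raises the suprema, and lowers the values at the trial functions, by arbitrarily small amounts. The parameters of a step are fixed before the next one begins.

\textbf{Step 1: smoothing.} Project the measures onto the finitely many coordinates $\zeta=(x,y_1,\dots,y_k)$ on which the $U$ depend. This can only lower the suprema. The total mass of $N=N_{\sqrt\eps}(\tn)$ tends to zero with $\eps$, because the coordinates have finite energy. Replace $\tn$, $m$, $M$ by the convolutions of $\tn$, $m$, $M+N$ with $\theta_\eps$ in $\bR^{d+k}$.

For bounded $W$, the new functional at $W$ is at most the old one at $W*\theta_\eps$, plus $o(1)$, uniformly when the energy is bounded. To see this, use the last form in \eqref{eq:two}. The local terms are handled by Jensen's inequality. So is the contribution to $E$ of the pairs with $|x-x'|\ge\sqrt\eps$, where the kernels change by a factor $1+O(\sqrt\eps)$. The other pairs are dominated by $N$. The $F_\la$-term changes by $o(1)$, since $F$ is $\nu\otimes\nu$-integrable and its mollifications are at most $CF$.

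The values at $U$ converge. Indeed, the mollified $G$ is $O((\eps+|x|)^{2-d})$, so the near pairs contribute at most
\[
 C\iint_{|x-x'|<\sqrt\eps}\bigl(G\,|\zeta-\zeta'|^2+F\bigr)\rmd\tn\rmd\tn=o(1).
\]
All densities are now smooth. Finally, add to $\tn$ a small constant density on a fixed open box $X$ containing the supports.

\textbf{Step 2: decomposition of $M$.} Call a matrix $S$ of size $(d+k)\times j$ \emph{flat} if $0\le j\le d-4$ and its $x$-block is an isometry. The pairs $(SS^\top,1)$ with $S$ flat generate a dense subcone of the cone of numerical pairs $(M,m)$, $M\ge0$, satisfying \eqref{eq:A}.

Indeed, completing the square gives $M=mTAT^\top+M'$, where $T$ has $x$-block $I$ and $M'\ge0$ has only a $yy$-block. The matrix $A$ is a convex combination of orthogonal projections of rank at most $d-4$. Each summand $e\otimes e$ of $M'$ is the limit of $t^{-2}SS^\top$ as $t\to\infty$, where $S$ is the column $(\xi,te)$, $|\xi|=1$.

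Thus we can choose finitely many flat $S_l$, with $j_l$ columns, and continuous $m_l\ge0$ compactly supported in $X$, such that $\sum m_l(S_lS_l^\top,1)$ approximates $(M,m)$ in $L_1$. The error is as small as we wish, apart from the small contribution of $N$.

Let $m_l'$ be the average of $m_l(\cdot-S_lu)$ over $u\in[-b,b]^{j_l}$, with $b$ small. Choose a positive $\rho\in C(\overline X)$ of small integral with $M\le\sum m_l'S_lS_l^\top+\rho I$. We may then replace the last two terms of \eqref{eq:R5} by
\begin{equation}\label{eq:step2}
 \sum_l\int m_l'\bigl(|S_l^\top\nabla W|^2+zW^2\bigr)\rmd\zeta+\int_X\rho\,|\nabla W|^2\rmd\zeta .
\end{equation}

\textbf{Step 3: separate unknowns on the plates.} Let $\sigma>0$ and $I_l=[-b,b]^{j_l}\times[-\sigma,\sigma]^{d-4-j_l}$. We let $S_l$ act on the first $j_l$ components of $u\in I_l$. Moving mass by at most $\sigma^3$, turn $m_l$ into a finite atomic measure $m_l^\sigma$. Attach an unknown $w_{l,\zeta}(u)$ to each atom $\zeta$, and replace \eqref{eq:step2} by
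\begin{equation}\label{eq:step3}
 \sum_l\int\fint_{I_l}\bigl(|\nabla w_{l,\zeta}|^2+zw_{l,\zeta}^2\bigr)\rmd u\rmd m_l^\sigma(\zeta)+J[W,w].
\end{equation}
Here, with both arguments of $W$ restricted to $X$,
\begin{multline*}
 J[W,w]=\frac1{\sigma^2}\sum_i\int\rho\,|W(\zeta+\sigma e_i)-W(\zeta)|^2\rmd\zeta\\
 +\frac1\sigma\sum_l\int\fint_{I_l}\int|w_{l,\zeta}(u)-W(\zeta+S_lu+a)|^2\theta_\sigma(a)\rmd a\rmd u\rmd m^\sigma_l(\zeta).
\end{multline*}
Extend the trial function by $w_{l,\zeta}(u)=U(\zeta+S_lu)$. Its energy tends to \eqref{eq:step2} as $\sigma\to0$, and $J[U]\lesssim\int\rho+\sigma$.

Now consider maximizers. Regard $w_{l,\zeta}$ as defined for $m_l$-almost every $\zeta$ by undoing the displacement; this changes $J$ by $O(\sigma)$. Average over the thin directions of $I_l$ and take weak limits as $\sigma\to0$. The first sum in $J$ forces the limit $W$ to lie in $W_2^1(X)$. The second forces $w_{l,\zeta}(u)=W(\zeta+S_lu)$ in the limit. By convexity, the lower limit of \eqref{eq:step3} is at least \eqref{eq:step2}. So the suprema increase by at most $o(1)$.

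\textbf{Step 4: charging the plates.} For each atom take the sheet $I_l\times B^4$ of Lemma~\ref{lem:plate}, with $\mu$ equal to the mass of the atom. Centre it at $x(\zeta)$, with its first $j_l$ axes along the columns of the $x$-block of $S_l$. Then shift it by a vector of length at most $\sigma$.

Since $G$ is locally integrable, averaging over the shifts shows that they can be chosen so that the mutual $G$-energy of any two plates is at most $C(\sigma)$ times the product of their masses. These energies tend to zero with the thickness of the plates, and so do the mutual energies of the plates with $\tn$.

Add the plates to $\tn$ as new sheets, and let $J$ also average over $B^4$. By Lemma~\ref{lem:plate}, the enlarged form $\Gamma^\la$ then accounts for the first term of \eqref{eq:step3}, which we delete.

We have reached a functional $L_\tn-J$ of the kind treated in Lemma~\ref{lem:wire}, with continuous trial functions. If the plates are thinner than $\sigma$, every link in $J$ joins positions at distance $O(\sigma)$. Hence
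\[
 J[U]+J[x]\lesssim\int_X\rho\rmd\zeta+\sigma ,
\]
which is arbitrarily small. The constant of Lemma~\ref{lem:wire} depends only on data fixed at the outset. That lemma therefore gives a measure $\nu'$ of bounded density, supported in a fixed ball, for which every $\max L_{\nu'}$ is as close as we wish to the supremum in \eqref{eq:R5}. By Remark~\ref{rem:red}, the potentials $\nu'/(1+G*\nu')$ furnish the required sequence.
\end{proof}

\end{document}
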